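# Which measure-valued Euler flows are low Mach number limits?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallenmüller proved that a velocity–pressure Young measure satisfies a pointwise Jensen inequality if it is generated by a bounded low Mach sequence of Euler flows, or by bounded incompressible flows. We replace this necessary condition by one that is necessary and sufficient, in every dimension $d\ge2$ and for general pressure laws. The new Jensen inequality is local in time but not in space. For $d=2$ we show that the old inequality is not sufficient, and that no pointwise condition characterises the limits. We also give explicit necessary tests and explicit sufficient tests. Finally, if the pressures are only required to be bounded in $L^1$, then every measure-valued solution is a low Mach limit.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$, $\Omega=(0,T)\times\mathbb T^d$, and write $[g]=\int_{\mathbb T^d}g\,dx$. Let $p\in C[0,\infty)\cap C^1(0,\infty)$ with $p'>0$. The isentropic Euler system at Mach number $\sqrt\varepsilon$ is
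$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P=0,\qquad p(\rho)=p(1)+\varepsilon P.\tag{E$_\varepsilon$}$$
Here $P$ is the "pressure lift" of [G]. We take the reference density and $p'(1)$ equal to $1$. This is achieved by rescaling $\rho,p,\varepsilon$ by constants, which leaves $(u,P)$ unchanged.

For $\varepsilon=0$ this is the incompressible system. In that case we fix the free function of time in the pressure by requiring $[P]$ to be constant. Solutions are distributional solutions in $\Omega$. As in [G, Theorem 1.1], we prescribe no initial data and no energy inequality.

Fix a sequence $\varepsilon_k\to0$ whose terms are all positive (the *low Mach* case) or all zero (the *incompressible* case). A Young measure $\mu=(\mu_{t,x})$ on $\mathbb R^d\times\mathbb R$ is a **limit** if it is generated by pairs $(u_k,P_k)$ coming from solutions of $(\mathrm E_{\varepsilon_k})$. It is a **bounded limit** if these pairs can be chosen uniformly bounded in $L^\infty$.

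Let $Z=\mathbb R^d\times\mathrm{Sym}_d\times\mathbb R$, with points $z=(m,R,q)$. Put
$$\Sigma=R+qI,\qquad \iota(u,P)=(u,u\otimes u,P),\qquad U_\varepsilon(z)=\begin{pmatrix}\varepsilon q&m^T\\ m&\Sigma\end{pmatrix}.$$
The sets $K=\{R\ge m\otimes m\}$ and $K_M=K\cap\{|z|\le M\}$ are closed and convex. We use the linear acoustic system
$$\varepsilon\partial_tq+\operatorname{div}m=0,\qquad \partial_tm+\operatorname{div}R+\nabla q=0,\qquad \tfrac{d}{dt}[q]=0.\tag{A$_\varepsilon$}$$
Its first two equations say that $\operatorname{div}_{t,x}U_\varepsilon(z)=0$. The third is automatic if $\varepsilon>0$.

A **measure-valued solution** is a Young measure $\mu$ with $\langle\mu,|u|^2+|P|\rangle\in L^1$ whose barycentre $\bar z=\langle\mu,\iota\rangle=(\bar u,\bar R,\bar P)$ solves $(\mathrm A_0)$. This includes the augmented solutions of [G], once $[\bar P]$ is normalised to be constant. We call $\mu$ **bounded** if all $\mu_{t,x}$ are supported in one compact set.

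### 1.2 Previous results

The main theorem of Gallenmüller [G, Theorem 1.1] says, in our notation, that every bounded limit satisfies
$$\langle\mu_{t,x},f\circ U_0\circ\iota\rangle\ \ge\ Q_{\rm div}f\big(U_0(\bar z(t,x))\big)\quad\text{for a.e. }(t,x)\text{ and all }f\in C(\mathrm{Sym}_{d+1}).\tag{J}$$
Here $Q_{\rm div}f(A)=\inf\int_{\mathbb T^{d+1}}f(A+\Phi)$, over smooth, symmetric, divergence-free $\Phi$ of mean zero. The theorem is stated for $p=\rho^\gamma$, but as noted in [G] its proof does not use the form of $p$.

In the converse direction, the following are known.

- [G, Proposition 5.1], based on [GW], gives sufficient conditions on $\mu$ when $\gamma=1+2/d$, $P\equiv0$ and $|u|$ depends only on time. It needs a stronger Jensen inequality and a regularity assumption on $\bar z$. It also preserves energy admissibility.
- Székelyhidi and Wiedemann [SW] generate every classical (velocity-only) measure-valued solution by incompressible weak solutions.
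- Chen, Vasseur, Wang and Yu [CVWY] show that for $d=2,3$ and $p=\rho^\gamma$ every incompressible weak solution in $L^\infty_tL^2_x$ is a strong low Mach limit. Their theorem imposes no energy inequality and makes no assertion about $P_k$.

Gallenmüller asks for sufficient conditions on $\mu$ itself, with a view to a complete description [G, Remark 4.3]. He also leaves open whether every classical measure-valued solution extends to a low Mach limit [G, Remark 6.5]. We answer both questions.

### 1.3 New results

Let $a\in L^\infty(\mathbb T^d;K)$. Let $\mathcal W_L(a,\ell,\varepsilon)$ be the set of solutions $\phi$ of $(\mathrm A_\varepsilon)$ on $\mathbb R\times\mathbb T^d$ such that
$$\phi=0\ \text{ for }t\notin(0,\ell),\qquad |\phi|\le L,\qquad a(x)+\phi(t,x)\in K\ \text{ a.e.}$$
For $f\in C(\mathbb T^d\times Z)$ define the *acoustic envelope*
$$\mathcal Q_Lf(a)=\limsup_{\ell\to0}\ \limsup_{k\to\infty}\ \inf_{\phi\in\mathcal W_L(a,\ell,\varepsilon_k)}\ \frac1\ell\int_0^\ell\!\!\int_{\mathbb T^d}f\big(x,a(x)+\phi(t,x)\big)\,dx\,dt .$$
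It involves only a linear system with constant coefficients, a convex constraint, and a barycentre frozen in time.

**Theorem 1 (characterisation).** *A Young measure $\mu$ is a bounded limit if and only if it is a bounded measure-valued solution and there is $L<\infty$ such that, for a.e. $t$,*
$$\int_{\mathbb T^d}\big\langle\mu_{t,x},f(x,\iota(\cdot))\big\rangle\,dx\ \ge\ \mathcal Q_Lf\big(\bar z(t,\cdot)\big)\qquad\text{for all }f\in C(\mathbb T^d\times Z).\tag{AJ}$$

This covers both the low Mach case and the incompressible case of [G, Theorem 1.1]. No regularity of $\bar z$ is assumed.

To obtain explicit tests, define the cones
$$\Lambda_\varepsilon=\{z:\ \varepsilon\tau q+m\cdot\xi=0\text{ and }\tau m+\Sigma\xi=0\text{ for some }\tau\in\mathbb R,\ |\xi|=1\},$$
$$\Lambda_{\rm ac}=\{z:\ m=0\text{ and }q\,(\xi\cdot\Sigma\xi)\ge0\text{ for some }|\xi|=1\},\qquad \Lambda=\Lambda_0\cup\Lambda_{\rm ac}.$$
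Write $\bar\nu$ for the barycentre of $\nu$. For a cone $\mathcal C$, the set of *laminates* $\mathcal L_M(\mathcal C)$ is the smallest weakly closed set of probability measures on $K_M$ with two properties: it contains the Dirac masses, and it contains all convex combinations of any two of its members $\nu_1,\nu_2$ with $\bar\nu_1-\bar\nu_2\in\mathcal C$.

**Theorem 2 (explicit tests).** *Let $\mu$ be a bounded measure-valued solution.*

*(a) If $\mu$ is a bounded limit and $Q$ is a quadratic form that is nonnegative on $\Lambda$, then for a.e. $t$*
$$\int_{\mathbb T^d}\big\langle\mu_{t,x},Q(\iota-\bar z(t,x))\big\rangle\,dx\ge0 .$$

*(b) If $\iota_\#\mu_{t,x}\in\mathcal L_M(\Lambda)$ a.e. for some $M$, then $\mu$ is a bounded low Mach limit along every sequence. If $\iota_\#\mu_{t,x}\in\mathcal L_M(\Lambda_0)$ a.e., it is also a bounded incompressible limit.*

*(c) The first hypothesis of (b) holds if, at a.e. point, $\mu_{t,x}$ has at least one of these properties:*

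- *(i) the conditional mean $\mathbb E[P\,|\,u]$ equals $\bar P$;*
- *(ii) it is invariant under $(u,P)\mapsto(2\bar u-u,P)$.*

*(d) Suppose that $u$ takes at most two values under a.e. $\mu_{t,x}$. Then $\mu$ is a bounded low Mach limit if and only if $\langle\mu,uP\rangle=\bar u\bar P$ a.e.*

*(e) Every bounded incompressible limit is a bounded low Mach limit along every sequence. The converse is false.*

In particular, every bounded pressure-free solution is a bounded low Mach limit. A bounded solution $\lambda\delta_{(u_1,P_1)}+(1-\lambda)\delta_{(u_2,P_2)}$ with $0<\lambda<1$ is one exactly when $|u_1-u_2|\,|P_1-P_2|=0$ a.e.

**Theorem 3 (there is no pointwise criterion).** *Let $d=2$ and*
$$\nu_*=\tfrac12\delta_{(e_2,\,1/2)}+\tfrac14\delta_{(2e_2,\,2)}+\tfrac18\delta_{(2e_1,\,-2)}+\tfrac18\delta_{(-2e_1,\,-2)}.$$
*In both the low Mach and the incompressible case, the constant solution $\mu\equiv\nu_*$ is not a bounded limit, but some bounded limit equals $\nu_*$ on half of $\Omega$.*

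Thus $\nu_*$ passes every necessary test on the individual values $\mu_{t,x}$, including (J). So (AJ) is strictly stronger than (J), and its nonlocality in $x$ cannot be removed.

**Theorem 4 (without the uniform bound).** *Let $\mu$ be a Young measure with $\langle\mu,|u|^2\rangle\in L^1(\Omega)$, and suppose that $(\bar u,\bar R,\Pi)$ solves $(\mathrm A_0)$ for some distribution $\Pi$. Then $\mu$ is a low Mach limit along every sequence, with $\rho_k\to1$ uniformly and $\int_\Omega|u_k|^2\to\int_\Omega\langle\mu,|u|^2\rangle$. If $\Pi$ and $\langle\mu,|P|\rangle$ are integrable, one can also arrange that*
$$\limsup_k\|P_k-\Pi\|_{L^1(\Omega)}\le2\int_\Omega\langle\mu,|P-\Pi|\rangle .$$

Taking $\Pi=\bar P-[\bar P]$ shows that every augmented solution of [G] is a low Mach limit. This answers the question in [G, Remark 6.5]. It also shows that the selection criterion proposed there excludes nothing unless further conditions are imposed on the generating sequence. For $\mu=\delta_{(u,\Pi)}$ with $\Pi\in L^1$, we recover the convergence $u_k\to u$ in $L^2$ of [CVWY], and obtain in addition $P_k\to\Pi$ in $L^1$.

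**What is not claimed.** Like $Q_{\rm div}$, the envelope $\mathcal Q_L$ is not given in closed form. We do not decide whether the class of bounded low Mach limits depends on the sequence $(\varepsilon_k)$. Theorem 3 is proved only for $d=2$. Energy admissibility is not treated.

**Sources of ideas.** The duality argument follows Kinderlehrer–Pedregal [KP] and Fonseca–Müller [FM]. The quadratic test follows Tartar [T], and laminates were used for the Euler equations in [SW]. Lemma 8 is a variant of the convex integration results in [CVY, CVWY], which build on [DS]. The correction in Lemma 7(a) also appears in [CVWY].

## 2. Tools for the linear system

Throughout, $o(1)$ denotes a term that tends to $0$ in $L^\infty$ as $k\to\infty$. All constructions are needed only for large $k$.

For compactly supported measures of equal mass, let $W(\alpha,\beta)=\sup_{\operatorname{Lip}f\le1}\langle\alpha-\beta,f\rangle$. On a fixed compact set, $W$ metrises weak convergence. We identify a Young measure with $dt\,dx\otimes\mu_{t,x}$, and a function with its Dirac Young measure. Then $W(z,z')\le\|z-z'\|_{L^1}$, and a bounded sequence generates a Young measure exactly when it converges to it in $W$. The *law* of a map is the image of normalised Lebesgue measure.

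A *diagonal argument* passes from sequences $(y_{n,k})_k$, whose asymptotic errors tend to $0$ as $n\to\infty$, to the sequence $y_{n(k),k}$ with $n(k)\to\infty$ slowly. It takes no subsequence of $(\varepsilon_k)$. It preserves any bound that is independent of $n$ and holds, for each $n$, when $k$ is large.

Since $|m\otimes m-m'\otimes m'|\le(|m|+|m'|)|m-m'|$, we have
$$|z|\le M,\quad g\ge(1+2M)\operatorname{dist}(z,K_M)\quad\Longrightarrow\quad z+(0,gI,r)\in K\ \text{ for all }r\in\mathbb R.\tag{1}$$
Every field $(0,h(t)I,0)$ solves $(\mathrm A_\varepsilon)$. So if a bounded sequence of solutions lies within $o(1)$ of $K$ on a time interval $J$, we can move it into $K$ by adding $(0,\delta_k\mathbf 1_J(t)I,0)$ with suitable $\delta_k\to0$. We call this *absorbing* the error.

**Lemma 5 (plane waves).** *Let $\varepsilon\ge0$, and let $z\in\Lambda_\varepsilon$ with associated vector $\eta=(\tau,\xi)$. Let $H$ be smooth, $1$-periodic and of mean zero, and let $\chi$ be smooth with compact support in a box. There are smooth solutions $\phi_N$ of $(\mathrm A_\varepsilon)$, supported in $\operatorname{supp}\chi$, such that*
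$$\phi_N=\chi\,H(N\eta\cdot(t,x))\,z+O(1/N)\quad\text{uniformly}.$$
*If $z$ has zero $q$-component, so does $\phi_N$.*

*Proof.* Put $A=U_\varepsilon(z)$ and $n=(0,\xi)$, so that $A\eta=0$ and $n\cdot\eta=1$. Consider the symmetric quadratic symbol
$$B(\zeta)=(n\cdot\zeta)^2A+(\zeta\cdot A\zeta)\,n\otimes n-(n\cdot\zeta)(A\zeta\otimes n+n\otimes A\zeta).$$
It satisfies $B(\zeta)\zeta=0$, $B(\eta)=A$ and $B_{00}(\zeta)=\varepsilon q(n\cdot\zeta)^2$.

Take a periodic $G$ with $G''=H$, and let $\psi=N^{-2}\chi\,G(N\eta\cdot(t,x))$. Let $\phi_N$ be the field with $q$-component $q(\xi\cdot\nabla)^2\psi$ and with $U_\varepsilon(\phi_N)=B(\partial)\psi$. The three identities give all the claims. ∎

**Lemma 6 (smoothing).** *Fix $\varepsilon\ge0$. A solution of $(\mathrm A_\varepsilon)$ in $\Omega$ with values in $K_M$ is an $L^1$ limit of solutions in $C^\infty(\overline\Omega;K_{M+1})$.*

*Proof.* For $\lambda<1$ close to $1$, put $s_\lambda(t)=T/2+\lambda(t-T/2)$. The field
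$$\big(\lambda^{-1}m,\ R+(1-\lambda^{-2})qI,\ \lambda^{-2}q\big)(s_\lambda(t),x)$$
solves $(\mathrm A_\varepsilon)$ near $\overline\Omega$. It lies within $O(1-\lambda)$ of the convex set $K_M$, and it tends to the given solution in $L^1$ as $\lambda\to1$. Mollify it, and use (1) with a constant $g=O(1-\lambda)$. ∎

The next lemma modifies solutions with $L^\infty$ control as $\varepsilon_k\to0$. Part (b) restores the constraint $z\in K$ by trading stress against pressure.

**Lemma 7.** *Let $J$ be a bounded open interval.*

*(a) Let $y_k=(m_k,R_k,q_k)$ solve $(\mathrm A_0)$, with $\varepsilon_k(|\partial_tq_k|+|\partial_t^2q_k|)=o(1)$. Then $(\mathrm A_{\varepsilon_k})$ has a solution of the form $y_k+o(1)$.*

*(b) Let $M>0$. Let $g_k\ge0$ be uniformly bounded functions on $\mathbb R\times\mathbb T^d$ that vanish for $t\notin J$, with $\varepsilon_k(|\partial_tg_k|+|\partial_t^2g_k|)=o(1)$. Then there are solutions $\pi_k$ of $(\mathrm A_{\varepsilon_k})$ on $\mathbb R\times\mathbb T^d$, vanishing for $t\notin J$, such that*
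$$|\pi_k|\le C(M,d)\,(g_k+[g_k])+o(1),$$
*and $z+\pi_k(t,x)\in K$ whenever $|z|\le M$ and $\operatorname{dist}(z,K_M)\le g_k(t,x)$.*

*(c) Let $y_k$ be uniformly bounded solutions of $(\mathrm A_{\varepsilon_k})$ on $J\times\mathbb T^d$, with $[m_k]=0$, $[q_k]=0$ and $m_k\overset*\rightharpoonup0$. Let $\theta\in C_c^\infty(J)$. Then $(\mathrm A_{\varepsilon_k})$ has a solution $\theta y_k+o(1)$ on $\mathbb R\times\mathbb T^d$ that vanishes for $t\notin J$.*

*Proof.* On mean-zero functions, $\Delta^{-1}$ and $\nabla\Delta^{-1}$ are bounded in $L^\infty(\mathbb T^d)$.

(a) Add $\varepsilon_k\big(-\nabla\Delta^{-1}\partial_tq_k,\ (\Delta^{-1}\partial_t^2q_k)I,\ 0\big)$ to $y_k$.

(b) The field $(1+2M)(0,\,g_kI,\,[g_k]-g_k)$ solves $(\mathrm A_0)$. By (1), adding it moves the points $z$ in question into $K$. Correct it by the formula in (a), and absorb the error on $J$.

(c) We drop the index $k$. Add $m'=-\varepsilon\theta'\nabla\Delta^{-1}q$ to $\theta m$. Then the first and third equations hold. Using $\varepsilon\partial_tq=-\operatorname{div}m$, the defect in the second equation is
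$$b=\theta'm+\partial_tm'=\theta'\big(m+\nabla\Delta^{-1}\operatorname{div}m\big)-\varepsilon\theta''\nabla\Delta^{-1}q,\qquad [b]=0.$$
Put $\mathcal Rb=\nabla v+\nabla v^T-(\operatorname{div}v)I$, where $v=\Delta^{-1}b$. Then $\operatorname{div}\mathcal Rb=b$, so subtracting $\mathcal Rb$ from $\theta R$ gives a solution.

It remains to show that $\mathcal Rb=o(1)$. For smooth $\varphi(x)$, the functions $t\mapsto[m_k\cdot\varphi]$ are equi-Lipschitz by the equation. They tend to $0$ weakly, hence uniformly. Therefore $b_k(t)\rightharpoonup0$ in $L^r(\mathbb T^d)$, uniformly in $t$, for $d<r<\infty$. The operator $\mathcal R$ is bounded from $L^r$ to $W^{1,r}$, so it is compact into $C(\mathbb T^d)$. The claim follows. ∎

## 3. Reduction to the linear system

**Lemma 8.** *Let $\rho>0$, $m_0$ and $R_0$ be continuous on $\overline\Omega$, with $R_0>m_0\otimes m_0/\rho$. Put $\mathcal D(m,R)=\int_\Omega(\operatorname{tr}R-|m|^2/\rho)$. Then there is $m\in L^\infty$ such that $(m-m_0,\ m\otimes m/\rho-R_0,\ 0)$ solves $(\mathrm A_0)$ and*
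$$|m|^2\le\rho(\operatorname{tr}R_0+1),\qquad\int_\Omega|m-m_0|^2/\rho\le2\,\mathcal D(m_0,R_0).$$

*Proof.* Let $X_0$ consist of the pairs $(m,R)\in C(\overline\Omega)$ such that $(m-m_0,R-R_0,0)$ solves $(\mathrm A_0)$ and, on $\overline\Omega$,
$$\Gamma:=R-m\otimes m/\rho>0,\qquad\operatorname{tr}R<\operatorname{tr}R_0+1 .$$
This set is bounded in $L^\infty$, so its weak* closure $X$ is compact and metrisable. Elements of $X$ satisfy the same equations and the non-strict inequalities. The functional $\mathcal D$ is upper semicontinuous on $X$, so its points of continuity are dense.

Let $(m,R)\in X_0$. At a given point, let $\lambda$ be the largest eigenvalue of $\Gamma$, let $e$ be a corresponding unit eigenvector, and put $v=m/\rho$. Define
$$S=v\otimes e+e\otimes v-2(v\cdot e)\,e\otimes e .$$
Then $\operatorname{tr}S=0$. Also $(e,S,0)\in\Lambda_0$: take $\xi\perp e$ and $\tau=-v\cdot\xi$. Adding $s(e,S)$ to $(m,R)$ changes $\Gamma$ into
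$$\Gamma-(2s\,v\cdot e+s^2/\rho)\,e\otimes e .$$
This is at least $\Gamma/2$ for $|s|\le c_0\lambda$, where $c_0>0$ is uniform over $X_0$.

Divide $\Omega$ into small boxes $D$, and freeze $\lambda,e,S$ at their centres. Choose $\chi_D\in C_c^\infty(D;[0,1])$ with $\int\chi_D^2\ge|D|/2$. In each box, add the wave of Lemma 5 with amplitude $c_0\lambda_D(e_D,S_D,0)$ and profile $H(s)=\sin2\pi s$.

By uniform continuity, the result lies in $X_0$ if the boxes are small and $N$ is large. As $N\to\infty$ it converges weakly* to $(m,R)$, while $\mathcal D$ drops in the limit by
$$\tfrac12\sum_Dc_0^2\lambda_D^2\int\chi_D^2/\rho\ \ge\ c\,\mathcal D(m,R)^2 .$$
The inequality holds for small boxes, by $\lambda\ge\operatorname{tr}\Gamma/d$ and Cauchy–Schwarz, with $c>0$ uniform over $X_0$.

Apply this to a sequence in $X_0$ converging to a continuity point of $\mathcal D$. At that point we obtain $\mathcal D\le\mathcal D-c\mathcal D^2$. Hence $\mathcal D=0$, that is, $R=m\otimes m/\rho$.

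Finally, the functional $\int_\Omega(\operatorname{tr}R-2m\cdot m_0/\rho+|m_0|^2/\rho)$ is continuous on $X$ and equals $\mathcal D(m_0,R_0)>0$ at $(m_0,R_0)$. Choose a continuity point of $\mathcal D$ at which it is less than $2\mathcal D(m_0,R_0)$. There it equals $\int_\Omega|m-m_0|^2/\rho$. ∎

**Proposition 9.** *A Young measure $\mu$ is a bounded limit if and only if, for some $M$, the measure $\iota_\#\mu$ is generated by solutions $z_k$ of $(\mathrm A_{\varepsilon_k})$ in $\Omega$ with values in $K_M$. In that case $(u_k,P_k)$ can be chosen bounded by a constant $C(M,d)$.*

*Proof.* Let $(u_k,P_k)$ be uniformly bounded and generate $\mu$. Then $\rho_k=1+o(1)$. Put $q_k=(\rho_k-1)/\varepsilon_k$, or $q_k=P_k$ if $\varepsilon_k=0$. Since $p'(1)=1$, we have $q_k=P_k+o(1)$. The field
$$z_k=\big(\rho_ku_k,\ \rho_ku_k\otimes u_k+(P_k-q_k)I,\ q_k\big)=\iota(u_k,P_k)+o(1)$$
solves $(\mathrm A_{\varepsilon_k})$. Absorb the error.

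Conversely, let $z_k$ be given. By Lemma 6 we may assume that $z_k\in C^\infty(\overline\Omega;K_{M+1})$. Put $\rho_k=1+\varepsilon_kq_k$ and $P_k=(p(\rho_k)-p(1))/\varepsilon_k$, or $P_k=q_k$ if $\varepsilon_k=0$. Again $P_k=q_k+o(1)$. For suitable constants $\delta_k\to0$,
$$R_k^0:=R_k+(q_k-P_k+\delta_k)I>m_k\otimes m_k/\rho_k .$$
Moreover $\partial_t\rho_k+\operatorname{div}m_k=0$ and $\partial_tm_k+\operatorname{div}R^0_k+\nabla P_k=0$.

Lemma 8, applied to $(\rho_k,m_k,R_k^0)$, gives $\tilde m_k$. With $u_k=\tilde m_k/\rho_k$, the triple $(\rho_k,u_k,P_k)$ solves $(\mathrm E_{\varepsilon_k})$ and is bounded by $C(M,d)$. Since $\iota_\#\mu$ is supported in $\{R=m\otimes m\}$, we have $\int_\Omega(\operatorname{tr}R_k^0-|m_k|^2/\rho_k)\to0$. Hence $u_k-m_k\to0$ in $L^2$, and $(u_k,P_k)$ generates $\mu$. ∎

## 4. Proof of Theorem 1

Suppose that $\iota_\#\mu$ is supported in $K_M$. Let $\alpha_t=dx\otimes\iota_\#\mu_{t,x}$, a probability measure on $\mathbb T^d\times K_M$. The left side of (AJ) is $\langle\alpha_t,f\rangle$. By Lebesgue's differentiation theorem, a.e. $t$ satisfies
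$$\lim_{h\downarrow0}\frac1h\int_t^{t+h}\Big(\|\bar z(s)-\bar z(t)\|_{L^1(\mathbb T^d)}+W(\alpha_s,\alpha_t)\Big)ds=0.\tag{2}$$

### Necessity

Take $z_k$ from Proposition 9. Then $z_k\overset*\rightharpoonup\bar z$, so $\bar z$ solves $(\mathrm A_0)$ and $\mu$ is a bounded measure-valued solution.

Fix $t_0$ satisfying (2). Put $a=\bar z(t_0,\cdot)$ and $J=(t_0,t_0+\ell)\Subset(0,T)$. Let $\hat z_k$ be the space-time mollification of $z_k$ at scale $r_k$. Choose $r_k\to0$ so slowly that
$$\hat z_k\to\bar z\ \text{ in }L^1(J\times\mathbb T^d),\qquad\varepsilon_kr_k^{-2}\to0 .$$
Since $[m_k]$ and $[q_k]$ are constant in time, $y_k=z_k-\hat z_k$ satisfies the hypotheses of Lemma 7(c).

Fix $\theta\in C_c^\infty(J;[0,1])$ and $\delta\in(0,1)$. We have
$$a+\theta y_k=\big((1-\theta)a+\theta z_k\big)+\theta(a-\hat z_k).\tag{3}$$
The first term on the right lies in $K_M$ by convexity. Hence $|a+\theta y_k|\le3M$ and
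$$\operatorname{dist}(a+\theta y_k,K_M)\le g_k:=\theta\,\big(\delta^2+|a-\hat z_k|^2\big)^{1/2}.$$
Because $a$ does not depend on time, the first two time derivatives of $g_k$ are $O(r_k^{-2})$. So Lemma 7(b) applies with $3M$ in place of $M$, and gives $\pi_k$.

Add $\pi_k$ to the solution given by Lemma 7(c), and absorb the error on $J$. The result is a solution
$$\phi_k=\theta y_k+\pi_k+o(1).$$
After a translation in time, it belongs to $\mathcal W_L(a,\ell,\varepsilon_k)$ for large $k$, with $L=L(M,d)$. By (3),
$$\limsup_k\frac1\ell\|a+\phi_k-z_k\|_{L^1(J\times\mathbb T^d)}\le C(M,d)\Big(\delta+\frac1\ell\int_J(1-\theta)+\frac1\ell\int_J\|\bar z(s)-a\|_{L^1}\,ds\Big).$$

Let $f$ be Lipschitz. Since $z_k$ generates $\iota_\#\mu$, letting $\delta\to0$ and $\theta\uparrow1$ gives
$$\limsup_k\inf_{\phi\in\mathcal W_L(a,\ell,\varepsilon_k)}\frac1\ell\int_0^\ell\!\!\int f(x,a+\phi)\ \le\ \frac1\ell\int_J\Big(\langle\alpha_s,f\rangle+C\operatorname{Lip}(f)\,\|\bar z(s)-a\|_{L^1}\Big)ds .$$
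By (2), the right side tends to $\langle\alpha_{t_0},f\rangle$ as $\ell\to0$. This proves (AJ) for Lipschitz $f$. The general case follows by uniform approximation on $\mathbb T^d\times K_{M+L}$.

### Sufficiency

Fix $\delta\in(0,1)$.

**Step 1: one short time interval.** Let $t$ satisfy (AJ) and (2), and put $a=\bar z(t,\cdot)$ and $Y=\mathbb T^d\times K_{M+L}$. Let $\mathcal S_{\ell,k}$ be the set of laws of $(x,a+\phi)$ on $(0,\ell)\times\mathbb T^d$, for $\phi\in\mathcal W_L(a,\ell,\varepsilon_k)$.

Let $\mathcal F\subset C(Y)$ be the compact convex set of $1$-Lipschitz functions vanishing at a fixed point. The minimax theorem for a continuous bi-affine function on two convex sets, one of them compact [S], gives
$$\inf_{\beta\in\operatorname{conv}\mathcal S_{\ell,k}}W(\beta,\alpha_t)=\max_{f\in\mathcal F}\ \inf_{\beta\in\mathcal S_{\ell,k}}\langle\beta-\alpha_t,f\rangle .$$
Apply (AJ) to the members of a finite $\delta$-net of $\mathcal F$. It follows that the right side is less than $3\delta$ for all small $\ell$ and all $k\ge k_0(\ell)$.

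There is an integer $n=n(\delta,Y)$ with the following property: every convex combination of probability measures on $Y$ is within $\delta$ of the equally weighted average of $n$ of them, repetitions allowed. To see this, split the compact space of probability measures into finitely many sets of diameter less than $\delta/2$. Keep one of the given measures from each set that contains any, and round the accumulated weights to multiples of $1/n$.

Place the corresponding $n$ fields one after another in time. Each solves the system on all of $\mathbb R\times\mathbb T^d$, so their sum does too. Writing $h=n\ell$, we have proved:

> For every sufficiently small $h$ and all large $k$, there is $\phi\in\mathcal W_L(a,h,\varepsilon_k)$ such that the law of $(x,a+\phi)$ is within $4\delta$ of $\alpha_t$.

**Step 2: covering $(0,T)$.** By Vitali's covering theorem, there are finitely many disjoint intervals $J_j=[t_j,t_j+h_j]\subset(0,T)$ such that:

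- they cover $(0,T)$ up to measure $\delta$, and $h_j<\delta$;
- Step 1 applies to $(t_j,h_j)$;
- the average in (2) for $(t_j,h_j)$ is less than $\delta$.

Put $a_j=\bar z(t_j,\cdot)$. Let $\phi_{j,k}$ be the fields from Step 1, translated to $J_j$. Define $z_k^*=a_j+\phi_{j,k}$ for $t\in J_j$, and $z_k^*=\bar z$ at all other times. Freezing the time variable of a Lipschitz test function on each $J_j$ gives
$$\limsup_kW(z_k^*,\iota_\#\mu)\le C\delta,$$
with $C$ independent of $\delta$.

**Step 3: restoring the equations.** By Lemma 6, there is a solution $\hat z\in C^\infty(\overline\Omega;K_{M+1})$ of $(\mathrm A_0)$ with $\|\hat z-\bar z\|_{L^1}<\delta$. By Lemma 7(a) and absorption, there are $K$-valued solutions $\hat z_k=\hat z+o(1)$ of $(\mathrm A_{\varepsilon_k})$.

Choose $\theta_j\in C_c^\infty((0,T);[0,1])$ with disjoint supports and with $\theta_j=1$ on $J_j$. Put
$$g=\sum_j\theta_j\big(\delta^2+|\hat z-a_j|^2\big)^{1/2}.$$
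This function is independent of $k$ and has bounded time derivatives. It satisfies $g\le2M+2$ and $\|g\|_{L^1}\le C\delta$.

Outside the intervals $J_j$, the solution $\hat z_k+\sum_j\phi_{j,k}$ takes values in $K$. On $J_j$, its distance from $a_j+\phi_{j,k}\in K$ is $|\hat z_k-a_j|$, which is at most $g$ for large $k$. Lemma 7(b), with $M+L+2$ in place of $M$, therefore gives $\pi_k$ such that
$$z_k=\hat z_k+\sum_j\phi_{j,k}+\pi_k$$
is a $K$-valued solution of $(\mathrm A_{\varepsilon_k})$. For large $k$ it is bounded by $C(M,L,d)$, and $\|z_k-z_k^*\|_{L^1}\le C\delta$.

Thus $\limsup_kW(z_k,\iota_\#\mu)\le C\delta$. A diagonal argument as $\delta\to0$, followed by Proposition 9, completes the proof. ∎

Note that the bound obtained for $(u_k,P_k)$ depends only on $M$, $L$ and $d$.

## 5. Proof of Theorem 2

**Lemma 10.** *If $\varepsilon_k\ge0$, $\varepsilon_k\to0$, $z_k\in\Lambda_{\varepsilon_k}$ and $z_k\to z$, then $z\in\Lambda$. The cone $\Lambda$ is closed. Conversely, if $z\in\Lambda$, then $\operatorname{dist}(z,\Lambda_\varepsilon)\to0$ as $\varepsilon\downarrow0$.*

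*Proof.* Pass to a subsequence along which $\xi_k$ converges. If $\tau_k$ has a bounded subsequence, then $z\in\Lambda_0$. Otherwise $m_k=-\Sigma_k\xi_k/\tau_k\to0$ and $q_k\,\xi_k\cdot\Sigma_k\xi_k=\varepsilon_k\tau_k^2q_k^2\ge0$, so $z\in\Lambda_{\rm ac}$. Since $\Lambda_{\rm ac}$ is closed, the case $\varepsilon_k=0$ shows that $\Lambda$ is closed.

For the converse, use the coordinates $(m,\Sigma,q)$. If $z\in\Lambda_0$, then
$$(m-\varepsilon\tau q\,\xi,\ \Sigma+\varepsilon\tau^2q\,\xi\otimes\xi,\ q)\in\Lambda_\varepsilon .$$
If $z\in\Lambda_{\rm ac}$, we may assume by density that $q\,\xi\cdot\Sigma\xi>0$. Then $\tau=(\xi\cdot\Sigma\xi/(\varepsilon q))^{1/2}\to\infty$, and $(-\Sigma\xi/\tau,\Sigma,q)\in\Lambda_\varepsilon$. ∎

We also use the following consequence of the compactness of the unit sphere. Let $\mathcal C$ be a closed cone, $V$ a subspace, and $Q$ a quadratic form that is nonnegative on $\mathcal C\cap V$. Then for every $\delta>0$ there is $N$ such that
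$$Q+\delta|\cdot|^2+N\operatorname{dist}(\cdot,V)^2\ge0\quad\text{on }\mathcal C.\tag{4}$$

**Proof of (a).** Fix $\delta>0$. By Lemma 10, $Q+\delta|\cdot|^2\ge0$ on $\Lambda_{\varepsilon_k}$ for large $k$.

Take the Fourier transform of $\phi\in\mathcal W_L(a,\ell,\varepsilon_k)$ on $\mathbb R\times\mathbb T^d$. At nonzero spatial frequency, its real and imaginary parts lie in $\Lambda_{\varepsilon_k}$. At zero spatial frequency its $m$- and $q$-components vanish, so these parts lie in $\Lambda_{\rm ac}$. Plancherel's theorem gives $\frac1\ell\iint Q(\phi)\ge-\delta L^2$.

Apply (AJ) to $f(x,z)=Q(z-b(x))$ with $b$ continuous. Then let $b\to\bar z(t,\cdot)$ in $L^2$ and $\delta\to0$.

**Proof of (b).** Call a probability measure $\nu$ on $K_M$ *realisable* if there are solutions $\phi_k\in C_c^\infty((0,1)^{1+d})$ of $(\mathrm A_{\varepsilon_k})$ such that $\operatorname{dist}(\bar\nu+\phi_k,K_M)=o(1)$ and the law of $\bar\nu+\phi_k$ tends to $\nu$. Such fields can be translated and dilated into any space-time cube. Dirac masses are realisable. By a diagonal argument, so are weak limits of realisable measures.

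Let $\nu=s\nu_1+(1-s)\nu_2$ with $0<s<1$, where $\nu_1,\nu_2$ are realisable. Suppose that $z=\bar\nu_1-\bar\nu_2$ lies in $\Lambda$, or in $\Lambda_0$ in the incompressible case. There are $z_k\in\Lambda_{\varepsilon_k}$ with $z_k\to z$, by Lemma 10 in the first case and trivially in the second.

Choose a smooth mean-zero periodic profile $H$ with values in $[-s,1-s]$. We require it to equal $1-s$ on an interval of length greater than $s-\delta$, and $-s$ on an interval of length greater than $1-s-\delta$. Choose a cut-off $0\le\chi\le1$ that equals $1$ on a cube of volume greater than $1-\delta$. Lemma 5, applied to $z_k$ with $N=N_k$ large, gives solutions of the form $\chi H_kz+o(1)$, where $H_k=H(N_k\eta_k\cdot(t,x))$.

The function $\bar\nu+\chi H_kz$ takes values in the segment $[\bar\nu_2,\bar\nu_1]\subset K_M$. For $N_k$ large, it equals $\bar\nu_1$ on finitely many disjoint cubes of total volume greater than $s-3\delta$. Likewise it equals $\bar\nu_2$ on cubes of total volume greater than $1-s-3\delta$. In these cubes, add rescaled copies of the $k$-th fields realising $\nu_1$ and $\nu_2$. A diagonal argument as $\delta\to0$ shows that $\nu$ is realisable. Hence all the laminates in (b) are realisable.

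We now verify (AJ). Fix $t$, $\ell$ and $\delta\in(0,1)$, and write $\nu_x=\iota_\#\mu_{t,x}$ and $a(x)=\bar\nu_x$. Choose realisable measures $\nu'_x$, constant on the cells $D$ of a grid of mesh less than $\delta$, with $\int W(\nu_x,\nu'_x)\,dx<\delta$. Their barycentres $a'$ satisfy $\|a-a'\|_{L^1}<\delta$.

Fill each open box $(0,\ell)\times D$, up to a fraction $\delta$ of its volume, with finitely many disjoint closed cubes. Put rescaled realising fields in these cubes, and call their sum $\psi_k$. Choose $\theta\in C_c^\infty((0,\ell);[0,1])$ equal to $1$ on all the cubes. For large $k$,
$$|a+\psi_k|\le3M+1,\qquad\operatorname{dist}(a+\psi_k,K_M)\le g:=\theta(t)\big(|a-a'|+\delta\big).$$
Lemma 7(b) gives $\pi_k$ with $\psi_k+\pi_k\in\mathcal W_L(a,\ell,\varepsilon_k)$, where $L=L(M,d)$. For large $k$, the law of $(x,a+\psi_k+\pi_k)$ is within $C\delta$ of $\alpha_t$. Since $\delta$ is arbitrary, (AJ) holds, and Theorem 1 applies. The generating sequence is bounded in terms of $M$ and $d$ only.

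**Proof of (c).** First observe that *if the barycentres of laminates $\nu_1,\dots,\nu_n$ differ pairwise by elements of the cone, then every convex combination $\sum\lambda_i\nu_i$ is a laminate.* Indeed, move the weight of $\nu_2$ onto $\nu_1$, or that of $\nu_1$ onto $\nu_2$. By induction, both resulting measures are laminates. Their barycentres differ by $(\lambda_1+\lambda_2)(\bar\nu_1-\bar\nu_2)$, and $\sum\lambda_i\nu_i$ is a convex combination of the two.

Next, for all values of the arguments,
$$\iota(u,P)-\iota(u',P)\in\Lambda_0,\qquad(0,\ w\otimes w-w'\otimes w',\ q)\in\Lambda_{\rm ac}.\tag{5}$$
For the first, take $\xi\perp u-u'$ and $\tau=-u\cdot\xi$. For the second, take $\xi\perp w-w'$, which gives $q\,\xi\cdot\Sigma\xi=q^2$.

In case (i), approximate $u$ and $P$ uniformly by finitely valued functions $u'=u'(u)$ and $P'=P'(P)$. The law of $(u',\,P'-\mathbb E[P'|u']+\bar P)$ still satisfies (i), and it approximates the given measure. So it suffices to treat finitely supported measures $\sum\lambda_i\,\delta_{u_i}\otimes\beta_i$ in which every $\beta_i$ has mean $\bar P$. Each $\iota_\#(\delta_{u_i}\otimes\beta_i)$ is a laminate, by the second relation in (5) with $w=w'$. Its barycentre is $\iota(u_i,\bar P)$, so the first relation and the observation finish this case.

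In case (ii), the measure is a limit of finite convex combinations of the measures $\frac12(\delta_{(\bar u+w_i,P_i)}+\delta_{(\bar u-w_i,P_i)})$. Their images under $\iota$ are laminates, by the first relation in (5). Their barycentres are $(\bar u,\ \bar u\otimes\bar u+w_i\otimes w_i,\ P_i)$, so the second relation and the observation apply.

In both cases $M$ depends only on a bound for the support of $\mu$.

**Proof of (d).** When $u$ takes at most two values, the identity $\langle\mu,uP\rangle=\bar u\bar P$ is equivalent to (c)(i). So it is sufficient.

For necessity, fix a point where (J) holds and where $u$ takes two values $u_1\ne u_2$. By Plancherel's theorem, $Q_{\rm div}f=f$ for every quadratic form $f$ that is nonnegative on singular matrices. For such $f$, (J) gives $\langle\mu_{t,x},f(U_0(\iota-\bar z))\rangle\ge0$.

On the support of $\mu_{t,x}$, the map $U_0(\iota-\bar z)$ takes values in the plane
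$$V=\big\{U_0\big(s(u_1-u_2),\ s(u_1\otimes u_1-u_2\otimes u_2),\ q\big):\ s,q\in\mathbb R\big\}.$$
Suppose that such a matrix, with $s\ne0$, annihilates $(\tau,\xi)\ne0$. Then $\xi\ne0$, $\xi\perp u_1-u_2$, and $0=\xi\cdot\Sigma\xi=q|\xi|^2$. Hence $sq=0$ for all singular matrices in $V$.

Apply (4) to extensions of the two forms $\pm sq$, and let $\delta\to0$. We find that $sq$ has mean zero, which says that $u$ and $P$ are uncorrelated.

**Proof of (e).** Let $\mu$ be a bounded incompressible limit. By Proposition 9 and Lemma 6, $\iota_\#\mu$ is generated by uniformly bounded smooth $K$-valued solutions of $(\mathrm A_0)$. Apply Lemma 7(a) to each of them, absorb the error, and use a diagonal argument. By Proposition 9, $\mu$ is a bounded low Mach limit.

By (c), the constant solution $\delta_0\otimes\frac12(\delta_{-1}+\delta_1)$ is a bounded low Mach limit. If bounded incompressible solutions generated it, then $u_k\to0$ in $L^4$. The equation $-\Delta P_k=\operatorname{div}\operatorname{div}(u_k\otimes u_k)$ would give $P_k-[P_k]\to0$ in $L^2$. Since each $[P_k]$ is a constant, the limiting pressure law would be a Dirac mass. This is a contradiction. ∎

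## 6. Proof of Theorem 3

In the coordinates $(m,\Sigma,q)$, the atoms of $\iota_\#\nu_*$ are
$$y_0=\big(e_2,\operatorname{diag}(\tfrac12,\tfrac32),\tfrac12\big),\qquad y_1=\big(2e_2,\operatorname{diag}(2,6),2\big),\qquad y_\pm=\big(\pm2e_1,\operatorname{diag}(2,-2),-2\big).$$
Write $\nu_*=\frac12(\nu_0+\nu_1)$ with $\nu_0=\delta_{(e_2,1/2)}$. Then $\iota_\#\nu_1=\frac12\delta_{y_1}+\frac14\delta_{y_+}+\frac14\delta_{y_-}$, and its barycentre is $\bar y=(e_2,2I,0)$.

The differences of the atoms span the space $V$ with basis
$$\begin{aligned}b_1&=y_+-y_-=(4e_1,0,0),\\ b_2&=y_1-\tfrac12(y_++y_-)=\big(2e_2,\operatorname{diag}(0,8),4\big),\\ b_3&=\bar y-y_0=\big(0,\operatorname{diag}(\tfrac32,\tfrac12),-\tfrac12\big).\end{aligned}$$

**The constant solution is not a bounded limit.** An element of $V$ with $m=0$ is a multiple of $b_3$. For $b_3$ we have $\Sigma>0$ and $q<0$. Hence $V\cap\Lambda_{\rm ac}=\{0\}$.

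On $\Lambda_0$ we have $\xi\cdot\Sigma\xi=0$ for some unit vector $\xi$. Since $d=2$, this forces $\det\Sigma\le0$. So the quadratic form $Q=-\det\Sigma$ is nonnegative on $V\cap\Lambda$.

If $\mu\equiv\nu_*$ were a bounded limit, then (4) and Theorem 2(a) would give $\langle\iota_\#\nu_*,\det(\Sigma-\bar\Sigma)\rangle\le0$. But $\bar\Sigma=\operatorname{diag}(\frac54,\frac74)$, and
$$\langle\iota_\#\nu_*,\det(\Sigma-\bar\Sigma)\rangle=\tfrac12\cdot\tfrac34+\tfrac14\cdot12+\tfrac14\cdot(-4)-\tfrac{35}{16}=\tfrac3{16}>0 .$$

**The measure $\nu_*$ occurs on half of $\Omega$.** We have $b_1\in\Lambda_0$, with $\xi=e_2$ and $\tau=0$. We also have $b_2\in\Lambda_0$, with $\xi=e_1$ and $\tau=0$. So $\iota_\#\nu_1$ is a $\Lambda_0$-laminate.

Let $\sigma$ be uniformly distributed on $\{\pm1\}^2$. Let $\nu_0'$ and $\nu_1'$ be the laws of the velocity–pressure pairs
$$\big(e_2+\operatorname{diag}(\tfrac12,\tfrac12)^{1/2}\sigma,\ 0\big)\qquad\text{and}\qquad\big(e_2+\operatorname{diag}(\tfrac32,\tfrac12)^{1/2}\sigma,\ \tfrac12\big).$$
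Each has constant pressure. By (5) and the observation preceding it, their images under $\iota$ are $\Lambda_0$-laminates.

For $i=0,1$, let $\mu^i_x$ equal $\nu_i$ for $0<x_1<\frac12$, and $\nu_i'$ on the other half of the torus. Both have $\bar u\equiv e_2$ and $[\bar P]=\frac14$. In both, $\bar\Sigma$ is constant in space: it equals $\operatorname{diag}(\frac12,\frac32)$ for $i=0$ and $2I$ for $i=1$.

Let $\mu^{(n)}$ alternate between $\mu^0$ and $\mu^1$ on time intervals of length $1/n$. Its barycentre has constant $m$, constant $[q]$, and $\Sigma$ depending only on $t$. So it solves $(\mathrm A_0)$. By Theorem 2(b), $\mu^{(n)}$ is a bounded limit, with a bound independent of $n$.

As $n\to\infty$, $\mu^{(n)}$ converges to $\frac12(\mu^0+\mu^1)$. By a diagonal argument, this measure is a bounded limit. It equals $\nu_*$ for $0<x_1<\frac12$. ∎

## 7. Proof of Theorem 4

In this section, diagonal arguments use any metric for the weak convergence of finite measures on $\overline\Omega\times\mathbb R^{d+1}$.

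**Step 1: regularisation.** Let $s_\lambda$ be as in Lemma 6. Replace $\mu_{t,x}$ by the image of $\mu_{s_\lambda(t),x}$ under $(u,P)\mapsto(\lambda u,\lambda^2P)$, and replace $\Pi$ by $\lambda^2\Pi(s_\lambda(t),x)$. The hypotheses then hold near $\overline\Omega$. Now mollify both objects in $(t,x)$.

Let the mollification radius tend to $0$, and then let $\lambda\to1$. The measures converge weakly to $\mu$, and $\int_\Omega\langle\mu,|u|^2\rangle$ converges to its original value. In the integrable case, continuity of translations in $L^1$ shows that $\Pi$ converges in $L^1$, and that the upper limit of $\int_\Omega\langle\mu,|P-\Pi|\rangle$ is at most its original value.

By a diagonal argument, it suffices to treat the regularised pair. So we may assume that $\Pi$ is smooth on $\overline\Omega$, and that all $\mu_{t,x}$ are dominated by one finite measure with finite second moment in $u$.

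**Step 2: approximation by bounded limits.** At each point $(t,x)$, regard $(u,P)$ as a random variable with law $\mu_{t,x}$. Let $\Gamma$ be the covariance matrix of $u$. Put
$$u^N=u\,\mathbf 1_{|u|\le N},\qquad P^N=P\,\mathbf 1_{|P|\le N}.$$
By domination, the mean $\bar u^N$ and the covariance $\Gamma^N$ of $u^N$ converge uniformly to $\bar u$ and $\Gamma$. Let $\delta_N=\|\Gamma-\Gamma^N\|_{L^\infty}$.

Take random variables $\sigma$ and $\kappa$, independent of each other and of $(u,P)$. Let $\sigma$ be uniform on $\{\pm1\}^d$. Let $\kappa=1$ with probability $1-1/N$, and $\kappa=1-N$ with probability $1/N$. Then $\mathbb E\kappa=0$ and $\mathbb E|\kappa|\le2$. Let $\mu^N_{t,x}$ be the law of
$$\tilde u=u^N-\bar u^N+\bar u+(\Gamma-\Gamma^N+\delta_NI)^{1/2}\sigma,\qquad\tilde P=\Pi+\kappa\,(P^N-\Pi).$$

The barycentre of $\iota_\#\mu^N$ is $(\bar u,\bar R+\delta_NI,\Pi)$, so $\mu^N$ is a bounded measure-valued solution. Moreover $\mathbb E[\tilde P\,|\,\tilde u]=\Pi$. By Theorem 2(b) and (c), $\mu^N$ is a bounded low Mach limit. Its generating sequence satisfies $\rho_k\to1$ uniformly, $\int_\Omega|u_k|^2\to\int_\Omega\mathbb E|\tilde u|^2$, and
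$$\|P_k-\Pi\|_{L^1}\to\int_\Omega\mathbb E|\tilde P-\Pi|\le2\int_\Omega\mathbb E|P^N-\Pi| .$$

As $N\to\infty$, we have $\tilde u\to u$ in mean square, uniformly in $(t,x)$, and $\tilde P\to P$ in probability. Hence $\mu^N\to\mu$ weakly, with convergence of the second moments of the velocity. In the integrable case, $\int_\Omega\mathbb E|P^N-\Pi|\to\int_\Omega\langle\mu,|P-\Pi|\rangle$ by dominated convergence. A diagonal argument finishes the proof. ∎
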